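\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\mathbin{\overset{\rightharpoondown}{\otimes}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\injt}{\mathfrak{s}}
\newcommand{\injc}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
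\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[(Co)torsion without finiteness conditions]{The Auslander-Gruson-Jensen functor and (co)torsion without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martsinkovsky and Russell proved that the right adjoint of the Auslander-Gruson-Jensen functor takes torsion to cotorsion when the injective envelope of the ring is finitely presented. This theorem is extended to a necessary and sufficient condition, valid for any module $B$ over any ring. The right adjoint takes the inert injective stabilization of the tensor product with $B$ to Hom from $B$ modulo injectives if and only if, after removal of an injective summand, $B$ has a pure projective injective envelope and a pure projective cosyzygy. In particular, the converse of their theorem holds. Over an artin algebra, all modules satisfy the condition precisely when the algebra is torsionless-finite.

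Over an arbitrary ring, the right adjoint takes torsion to a completion functor. The rings for which the canonical map from cotorsion to this completion is monic, and those for which it is epic, are determined. With the intermediate extension in place of the right adjoint, the inclusion of torsion and the projection onto cotorsion become dual over every ring. The derived functors of torsion and cotorsion are also computed with no assumption on the ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{MR}, Martsinkovsky and Russell attached to an arbitrary ring $\Lambda$ a torsion functor $\injt$ on right modules and a cotorsion functor $\injc$ on left modules. These are the cases $B=\Lambda$ of two constructions defined for any left module $B$ with injective envelope $E(B)$:
\[
\injt_B:=-\ot B=\Ker\big(-\otimes B\to-\otimes E(B)\big),
\qquad
\injc_B:=\overline{\Hom}(B,-),
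\]
the latter being Hom modulo injectives. They showed that the Auslander-Gruson-Jensen functor $D_A$ always sends $\injc_B$ to $\injt_B$. Their duality theorem goes in the opposite direction: the right adjoint $D_R$ of $D_A$ sends $\injt$ to $\injc$, provided $\Lambda$ is left FPE, i.e., $E({}_\Lambda\Lambda)$ is finitely presented. This hypothesis excludes even the integers. In the present paper we find the exact range of validity of that theorem, for all rings and all modules $B$, and we give a form of the duality that needs no hypothesis.

In Section~\ref{S:prelim}, we recall the work of Dean and Russell~\cite{DR} on the adjoints of $D_A$. It provides a comparison map $\eta_B:\injc_B\to D_R(\injt_B)$, which is invertible exactly when $\injc_B$ is left-exact on pure exact sequences. As far as we know, the modules and rings for which this happens have not been determined before.

In Section~\ref{S:main}, we determine them. The main result, Theorem~\ref{T:main}, says that, over any ring,
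\[
D_R(\injt_B)\simeq\injc_B
\quad\Longleftrightarrow\quad
\begin{array}{l}
B=J\oplus B',\ \text{where $J$ is injective and}\\
\text{$E(B')$ and $E(B')/B'$ are pure projective.}
\end{array}
\]
For finitely presented $B$, this means that $E(B)$ is finitely presented. Taking $B=\Lambda$, we recover the duality theorem of~\cite{MR} and obtain its converse. We also show that the isomorphism holds for all $B$ if and only if all quotients of injectives are pure projective. Among artin algebras, this singles out the torsionless-finite ones.

In Section~\ref{S:completion}, we compute $D_R(\injt)$ over an arbitrary ring. It is a completion functor, which for abelian groups is the $\Z$-adic completion. The comparison map $\injc\to D_R(\injt)$ is monic if and only if $E(\Lambda)/\Lambda$ is pure projective, and it is epic if and only if $\injt$ is finitely presented. Neither condition implies the other.

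In Section~\ref{S:duality}, we observe that over $\Z$ no additive functor can send $\injt$ to $\injc$. The obstruction disappears if torsion is taken together with its inclusion in the identity functor. Over every ring, $D_A$ induces a duality of categories that interchanges $\mathbf 1\to\injc$ and $\injt\to\mathbf 1$. Its inverse is built from the image of the canonical map from the left adjoint of $D_A$ to the right adjoint (Theorem~\ref{T:duality}).

In Section~\ref{S:derived}, we remove the finiteness conditions from the computation in~\cite{MR} of the derived functors of torsion and cotorsion.

Rings are associative with identity, functors are additive, and modules are left modules unless stated otherwise. We write $(X,Y)$ for the group of morphisms from $X$ to $Y$, be they modules or functors.

\section{The Auslander-Gruson-Jensen functor and the comparison map}\label{S:prelim}

In this section we fix the notation and state the known results to be used. Let $\cF$ be the abelian category of finitely presented functors from all left modules to abelian groups, i.e., of cokernels of transformations $(Y,-)\to(X,-)$ with $X$ and $Y$ arbitrary. Let $\cG$ be the Grothendieck category of all functors from finitely presented right modules to abelian groups. For a module $M$, set $\ep M:=-\otimes M\in\cG$.

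An epimorphism is pure if every map from a finitely presented module to its codomain lifts along it. The pure projectives, i.e., the modules projective relative to pure epimorphisms, are the direct summands of direct sums of finitely presented modules. Each module is a pure quotient of a pure projective and a pure submodule of a pure injective. The following facts go back to Auslander and to Gruson and Jensen; see~\cite[Sections 10.2 and 12.1]{P}.

\begin{proposition}\label{P:facts}
\begin{enumerate}
\item The functor $\ep$ is fully faithful and right-exact, and it preserves products and filtered colimits. A short exact sequence of modules is pure if and only if its image under $\ep$ is exact.
\item The injectives of $\cG$ are, up to isomorphism, the functors $\ep U$ with $U$ pure injective.
\item The finitely presented objects of $\cG$ are closed under kernels and cokernels, and they include $\ep C$ for each finitely presented module $C$. For any module $M$, the functor $(-,\ep M)$ is exact on finitely presented objects.
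\end{enumerate}
\end{proposition}

\begin{theorem}[Dean and Russell~\cite{DR}]\label{T:DR}
There is an exact contravariant functor $D_A:\cF\to\cG$ with $D_A(M,-)\simeq\ep M$ naturally in $M$. It has a right adjoint $D_R$ and a left adjoint $D_L$, given by
\[
(D_RG)(M)=(G,\ep M)
\qquad\text{and}\qquad
D_LG=\Coker\big((V,-)\to(U,-)\big),
\]
where $0\to G\to\ep U\to\ep V$ is an injective copresentation.
\end{theorem}

Given a module $B$, we always use the minimal cosyzygy sequence
\begin{equation}\label{E:cosyzygy}
0\lra B\overset{\iota}\lra I\lra\Sigma B\lra0,\qquad I:=E(B).
\end{equation}
The functors $\injt_B\in\cG$ and $\injc_B\in\cF$ are defined by the exact sequences
\begin{equation}\label{E:def}
0\lra\injt_B\lra\ep B\overset{\ep\iota}\lra\ep I
\qquad\text{and}\qquad
(I,-)\overset{(\iota,-)}\lra(B,-)\lra\injc_B\lra0.
\end{equation}
A map out of $B$ factors through an injective if and only if it extends along $\iota$. In particular, $\injc_B$ vanishes on injectives. We put $\injt_B^{-1}:=\ep B/\injt_B$ and let $\injc_B^{-1}$ be the image of $(\iota,-)$. The subscript is dropped when $B=\Lambda$. Thus $\injc^{-1}(M)$ is the trace of the injectives in $M$, and $\injc(M)=M/\injc^{-1}(M)$.

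\begin{definition}
The comparison map $\eta_B:\injc_B\to D_R(\injt_B)$ sends the class of $f:B\to M$ to the restriction of $\ep f$ to $\injt_B$.
\end{definition}

The next lemma is a special case of results in~\cite[Section 5]{DR}. We include the short proof.

\begin{lemma}\label{L:eta}
The map $\eta_B$ is an isomorphism on pure injectives. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[a)] $\eta_B$ is an isomorphism;
\item[b)] there is some isomorphism $D_R(\injt_B)\simeq\injc_B$;
\item[c)] $0\to\injc_B(M')\to\injc_B(M)\to\injc_B(M'')$ is exact for each pure exact sequence $0\to M'\to M\to M''\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $U$ pure injective, apply the exact functor $(-,\ep U)$ to the first sequence in~\eqref{E:def}. This gives the first claim. The implication a) $\Rightarrow$ b) is trivial. By Proposition~\ref{P:facts}(1), $D_R(\injt_B)$ has the exactness property in c), whence b) $\Rightarrow$ c). Assume c). Given $M$, choose pure embeddings $M\to U$ and $U/M\to V$ in pure injectives. Both $\injc_B$ and $D_R(\injt_B)$ keep the sequence $0\to M\to U\to V$ exact. As $\eta_B$ is invertible at $U$ and $V$, it is invertible at $M$.
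\end{proof}

\section{The adjoints and the inert stabilizations over arbitrary rings}\label{S:main}

The goal of this section is to decide, in terms of the module $B$, when $\injc_B$ is recovered from $\injt_B$ by an adjoint of $D_A$. We begin with the injectivity of the comparison map.

\begin{proposition}\label{P:monic}
The map $\eta_B$ is monic if and only if $\Sigma B$ is pure projective.
\end{proposition}

\begin{proof}
Suppose $\Sigma B$ is pure projective, and let $f:B\to M$ be such that $\ep f$ vanishes on $\injt_B$. Form the pushout
\[
0\lra M\lra N\lra\Sigma B\lra0
\]
of~\eqref{E:cosyzygy} along $f$. By right-exactness, $\ep N$ is the cokernel of $(\ep f,-\ep\iota):\ep B\to\ep M\oplus\ep I$. Hence the kernel of $\ep M\to\ep N$ is the image of $\Ker\ep\iota=\injt_B$ under $\ep f$, which is zero. The pushout sequence is therefore pure, and so it splits. Thus $f$ extends along $\iota$, and its class in $\injc_B(M)$ is zero.

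Conversely, suppose $\eta_B$ is monic. Choose a pure epimorphism $P\to\Sigma B$ with $P$ pure projective, and form the pullback
\[
0\lra B\overset{j}\lra N\lra P\lra0
\]
of~\eqref{E:cosyzygy} along it. The exact sequence $0\to N\to I\oplus P\to\Sigma B\to0$ defining $N$ is pure, because $P\to\Sigma B$ is pure. Hence $\ep N\to\ep I\oplus\ep P$ is monic. Its composition with $\ep j$ is $(\ep\iota,0)$, so that $\Ker\ep j=\injt_B$. By the assumption, $j=h\iota$ for some $h:I\to N$. Since $j$ is monic and $\iota$ is essential, $h$ is monic. As $I$ is injective, $N=h(I)\oplus N'$ for some $N'$, and $P\simeq N/j(B)\simeq\Sigma B\oplus N'$. Thus $\Sigma B$ is pure projective.
\end{proof}

\begin{remark}
The pullback just used is dual to the pushout by which Herzog constructs phantom precovers~\cite[Proposition 6]{H}.
\end{remark}

We can now prove the main result.

\begin{theorem}\label{T:main}
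For any ring $\Lambda$ and any left $\Lambda$-module $B$, the following conditions are equivalent:
\begin{itemize}
\item[a)] $D_R(\injt_B)\simeq\injc_B$;
\item[b)] $B=J\oplus B'$, where $J$ is injective and both $E(B')$ and $\Sigma B'$ are pure projective.
\end{itemize}
\end{theorem}

\begin{proof}
b) $\Rightarrow$ a). Removing an injective summand from $B$ changes neither $\injt_B$ nor $\injc_B$, so we may assume that $I$ and $\Sigma B$ are pure projective. By Proposition~\ref{P:monic}, $\eta_B$ is monic. To see that it is epic, take $\theta:\injt_B\to\ep M$ and a pure exact sequence
\[
0\lra M\overset{e}\lra U\overset{c}\lra W\lra0
\]
with $U$ pure injective. By Lemma~\ref{L:eta}, $(\ep e)\theta$ is the restriction of $\ep f$ for some $f:B\to U$. Then $\ep(cf)$ vanishes on $\injt_B$. Since $\eta_B$ is monic, $cf=h\iota$ for some $h:I\to W$. Since $I$ is pure projective, $h=ch'$ for some $h':I\to U$. Now $c(f-h'\iota)=0$, and so $f-h'\iota=ef'$ with $f':B\to M$. As $\ep\iota$ vanishes on $\injt_B$, the restriction of $(\ep e)(\ep f')$ to $\injt_B$ is $(\ep e)\theta$. Cancelling the monomorphism $\ep e$, we see that $\theta$ is the restriction of $\ep f'$.

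a) $\Rightarrow$ b). By Lemma~\ref{L:eta} and Proposition~\ref{P:monic}, $\Sigma B$ is pure projective. Choose a pure epimorphism $p:P\to I$ with $P$ pure projective. It gives rise to a pure exact sequence
\[
0\lra K\lra B\oplus P\overset{(\iota\ p)}\lra I\lra0.
\]
Since $\injc_B(I)=0$, Lemma~\ref{L:eta} shows that $\injc_B(K)\to\injc_B(B\oplus P)$ is onto. Hence the canonical inclusion $B\to B\oplus P$ is the sum of a map with image in $K$ and a map $\binom{g}{h}\iota$, where $g:I\to B$ and $h:I\to P$. Composing with $(\iota\ p)$, we get
\[
\iota=(\iota g+ph)\iota.
\]
Because $\iota$ is an injective envelope, $a:=\iota g+ph$ is an automorphism of $I$. Replacing $g$ and $h$ by $ga^{-1}$ and $ha^{-1}$, we may assume that
\begin{equation}\label{E:one}
1_I=\iota g+ph.
\end{equation}

View $B$ as a submodule of $I$, and let $J_0\subseteq I$ be an injective envelope of $\Ker h$. By~\eqref{E:one}, $\iota g$ is the identity on $\Ker h$, and it is therefore monic on $J_0$. Thus $J:=\iota g(J_0)$ is injective, and
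\[
\Ker h\subseteq J\subseteq B.
\]
Write $I=J\oplus I'$. Then $h$ embeds the injective module $I'$ in $P$, which makes $I'$ pure projective. By the modular law, $B=J\oplus B'$ with $B':=B\cap I'$. Since $B$ is essential in $I$, $B'$ is essential in $I'$. Hence $E(B')=I'$ and $\Sigma B'\simeq\Sigma B$, and both are pure projective.
\end{proof}

The summand $J$ cannot be left out of the statement, as the $\Z$-module $B=\Q$ shows. For finitely presented modules, the condition takes a simpler form.

\begin{corollary}\label{C:fp}
If $B$ is finitely presented, then $D_R(\injt_B)\simeq\injc_B$ if and only if $E(B)$ is finitely presented.
\end{corollary}

\begin{proof}
If $E(B)$ is finitely presented, then so is $\Sigma B$, and the theorem applies with $J=0$. Conversely, let $B=J\oplus B'$ be as in the theorem, and embed $E(B')$ in a direct sum of finitely presented modules. Being finitely generated, $B'$ lies in a finite subsum $C$. The projection onto $C$ is monic on $B'$, and hence on $E(B')$. Thus $E(B')$ is isomorphic to a direct summand of $C$, and $E(B)=J\oplus E(B')$ is isomorphic to a direct summand of $B\oplus C$.
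\end{proof}

\begin{corollary}\label{C:FPE}
The following conditions on a ring $\Lambda$ are equivalent:
\begin{itemize}
\item[a)] $D_R(\injt)\simeq\injc$;
\item[b)] $\Lambda$ is left FPE;
\item[c)] $\injc$ preserves filtered colimits;
\item[d)] $\injc$ sends pure exact sequences to exact sequences.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary~\ref{C:fp} gives a) $\Rightarrow$ b), and the presentation~\eqref{E:def} gives b) $\Rightarrow$ c). Since pure exact sequences are filtered colimits of split ones, c) implies d). Finally, d) implies a) by Lemma~\ref{L:eta}.
\end{proof}

\begin{remark}
That b) implies the other three conditions is proved in~\cite[Section~5]{MR}. The corollary shows that each of those implications can be reversed.
\end{remark}

Next we ask for which rings the isomorphism of Theorem~\ref{T:main} holds for all modules.

\begin{theorem}\label{T:all}
The following conditions on a ring $\Lambda$ are equivalent:
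\begin{itemize}
\item[a)] $D_R(\injt_B)\simeq\injc_B$ for every left module $B$;
\item[b)] the functor $B\mapsto-\ot B$, from all left modules modulo injectives to $\cG$, is fully faithful;
\item[c)] every quotient of an injective left module is pure projective.
\end{itemize}
Such a ring is left noetherian.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:eta}, $(\injt_B,\ep E(M))\simeq\injc_B(E(M))=0$ for all $B$ and $M$. Hence $(\injt_B,\ep M)=(\injt_B,\injt_M)$, and the component of $\eta_B$ at $M$ is the action on morphisms of the functor in b). Together with Lemma~\ref{L:eta}, this proves a) $\Leftrightarrow$ b). Theorem~\ref{T:main} gives c) $\Rightarrow$ a).

Assume a), and let $E$ be injective. By Zorn's lemma, $E$ has an essential submodule $B$ that is a direct sum of cyclic modules. By Theorem~\ref{T:main}, $E\simeq J\oplus E(B')$, where $J$ is a direct summand of $B$ and $E(B')$ is pure projective. Thus $E$ is a direct summand of a direct sum of finitely generated modules. By Kaplansky's theorem~\cite[Theorem 26.1]{AF}, $E$ is a direct sum of countably generated modules. By the Faith-Walker theorem~\cite[Theorem 25.8]{AF}, a ring all of whose injective left modules have this property is left noetherian. Cyclic modules are therefore finitely presented, so that $B$, $J$, and $E$ are pure projective. Finally, for any submodule $N\subseteq E$, the quotient $E/N$ is the direct sum of $\Sigma N$ and an injective, and $\Sigma N$ is pure projective by Lemma~\ref{L:eta} and Proposition~\ref{P:monic}.
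\end{proof}

An artin algebra is called torsionless-finite if, up to isomorphism, only finitely many finitely generated indecomposable modules embed in projectives. Equivalently, only finitely many of them are quotients of injectives. Hereditary algebras and algebras with radical square zero are examples; see~\cite{Ri}. The proof of the next result adapts the classical arguments relating finite representation type to direct sum decompositions, for which see~\cite[Section 4.5]{P}.

\begin{corollary}\label{C:artin}
An artin algebra satisfies the conditions of Theorem~\ref{T:all} if and only if it is torsionless-finite.
\end{corollary}

\begin{proof}
Suppose the algebra is torsionless-finite. Let $X$ be the direct sum of the finitely generated indecomposable quotients of injectives, one from each isomorphism class. Injectives over an artin algebra are direct sums of finitely generated ones. Hence a quotient $M$ of an injective is a directed union of submodules $M_i$, each a direct summand of a finite power of $X$. The canonical epimorphism $\bigoplus M_i\to M$ is pure. The module $X$ has finite length over the center and is thus $\Sigma$-pure injective, so any pure submodule of a direct sum of copies of $X$ is a direct summand~\cite[Section 4.4]{P}. The epimorphism therefore splits, and $M$ is pure projective.

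Suppose now that $X_1,X_2,\ldots$ are pairwise nonisomorphic finitely generated indecomposable quotients of injectives. Then $N:=\prod X_i/\bigoplus X_i$ is a nonzero quotient of an injective. Assume that it is pure projective. By the Crawley-J\'onsson-Warfield theorem~\cite[Section 26]{AF}, $N$ is then a direct sum of finitely generated indecomposables. Let $s:X\to N$ be the inclusion of one of them. Since $\prod X_i\to N$ is pure, $s$ lifts to a map $(s_i):X\to\prod X_i$. At most one $s_i$ is an isomorphism, and replacing it by zero does not change $s$. We may thus assume that no $s_i$ is a split monomorphism. Let $l:X\to Y$ be a left almost split map in the category of finitely generated modules~\cite[Chapter V]{ARS}. Each $s_i$ factors through $l$, and hence so does $s$. This makes $l$ a split monomorphism, a contradiction.
\end{proof}

We end the section with the left adjoint. The ``if'' part of the next result is in~\cite[Section 4]{MR}.

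\begin{proposition}
$D_L(\injt_B)\simeq\injc_B$ if and only if $B$ is pure injective.
\end{proposition}

\begin{proof}
If $B$ is pure injective, then the first sequence in~\eqref{E:def} is an injective copresentation, and the second one computes $D_L(\injt_B)$. Conversely, if $D_L(\injt_B)\simeq\injc_B$, then there is an epimorphism $(U,-)\to\injc_B$ with $U$ pure injective. By the Yoneda lemma, it is induced by a map $f:B\to U$. Its surjectivity at $B$ gives $1_B=gf+h\iota$ for suitable $g$ and $h$. Thus $B$ is a direct summand of $U\oplus I$.
\end{proof}

\section{Torsion, cotorsion, and completion}\label{S:completion}

Corollary~\ref{C:FPE} raises the question of what $D_R(\injt)$ is when the ring is not left FPE. In this section we answer it and measure the deviation from $\injc$. Throughout, $B=\Lambda$ and $I=E({}_\Lambda\Lambda)$. An element $m$ of a module $M$ is identified with the map $\Lambda\to M$ sending $1$ to $m$.

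Write $I=\varinjlim C_\alpha$ as a directed colimit of finitely presented modules. After passing to a cofinal set of indices, we have compatible elements $c_\alpha\in C_\alpha$ that map to $\iota(1)$. For a module $M$, the subgroups
\[
\varphi_\alpha(M):=\{f(c_\alpha)\mid f\in(C_\alpha,M)\}
\]
decrease as $\alpha$ grows.

\begin{definition}
The completion of $M$ is the group $\widehat M:=\varprojlim M/\varphi_\alpha(M)$.
\end{definition}

The next result shows, in particular, that $\widehat M$ does not depend on the choices made. As usual, $\Pext^n(X,M)$ is the $n$th cohomology group obtained by mapping $X$ into a pure injective resolution of $M$.

\begin{theorem}\label{T:completion}
Over any ring, $D_R(\injt)(M)\simeq\widehat M$ naturally in $M$, and $\eta$ is induced by the canonical map $M\to\widehat M$. There is an exact sequence
\begin{multline*}
0\lra\Ker\eta\lra\Pext^1(\Sigma\Lambda,-)\lra\Pext^1(I,-)\\
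\lra\Coker\eta\lra\Pext^2(\Sigma\Lambda,-)\lra\Pext^2(I,-).
\end{multline*}
\end{theorem}

\begin{proof}
Let $T_\alpha$ be the kernel of $\ep c_\alpha:\ep\Lambda\to\ep C_\alpha$. Since $\ep I=\varinjlim\ep C_\alpha$ and directed colimits are exact, $\injt$ is the directed union of the $T_\alpha$. By Proposition~\ref{P:facts}(3), each $T_\alpha$ is finitely presented, and the sequence
\[
(C_\alpha,M)\lra M\lra(T_\alpha,\ep M)\lra0
\]
is exact. Thus restriction to $T_\alpha$ induces an isomorphism
\begin{equation}\label{E:level}
M/\varphi_\alpha(M)\simeq(T_\alpha,\ep M).
\end{equation}
As $(\injt,\ep M)=\varprojlim(T_\alpha,\ep M)$, the first assertion follows.

Since $\ep\Lambda$ is projective in $\cG$, the sequence $0\to\injt\to\ep\Lambda\to\injt^{-1}\to0$ yields an exact sequence
\[
0\lra(\injt^{-1},\ep M)\lra M\lra(\injt,\ep M)\lra\Ext^1_{\cG}(\injt^{-1},\ep M)\lra0.
\]
It identifies $(\Coker\eta)(M)$ with $\Ext^1_{\cG}(\injt^{-1},\ep M)$, and $(\Ker\eta)(M)$ with the cokernel of $(\ep I,\ep M)\to(\injt^{-1},\ep M)$. By Proposition~\ref{P:facts}, $\ep$ takes pure injective resolutions to injective resolutions, so that $\Ext^n_{\cG}(\ep X,\ep M)\simeq\Pext^n(X,M)$. The desired sequence now comes from the long exact sequence obtained by applying $(-,\ep M)$ to $0\to\injt^{-1}\to\ep I\to\ep\Sigma\Lambda\to0$.
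\end{proof}

\begin{remark}
The description of $\injt$ as a directed union of finitely presented subfunctors is due, in the language of pp formulas, to Martsinkovsky and Rothmaler; see~\cite{Ro1}. Rothmaler~\cite{Ro2} calls a unary pp formula high if it holds identically in injectives or, equivalently, if it holds of $1$ in $I$. He defines the first Ulm submodule $\mathfrak u(M)$ as the intersection of the subgroups of $M$ given by high formulas. Each $\varphi_\alpha$ is high, and each high formula holds of some $c_\alpha$ and is thus implied by some $\varphi_\alpha$. Hence $\mathfrak u(M)$ is the kernel of $M\to\widehat M$. A different completion describes the natural transformations between extension functors in the work of Martsinkovsky and Torrecillas~\cite[Theorem 6.8]{MT}.
\end{remark}

Since $(\Ker\eta)(M)=\mathfrak u(M)/\injc^{-1}(M)$, Proposition~\ref{P:monic} gives

\begin{corollary}\label{C:Ulm}
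The first Ulm submodule of every left module equals the trace of the injectives in that module if and only if $E({}_\Lambda\Lambda)/\Lambda$ is pure projective. \qed
\end{corollary}

We turn to the surjectivity of $\eta$. The last part of the next proof adapts to functors an argument of Enochs~\cite{E} on absolutely pure modules.

\begin{theorem}\label{T:epic}
The following conditions on a ring $\Lambda$ are equivalent:
\begin{itemize}
\item[a)] $\eta$ is epic, i.e., $M\to\widehat M$ is onto for every $M$;
\item[b)] $\injt$ is a finitely presented object of $\cG$;
\item[c)] there is an index $\alpha$ such that $\varphi_\beta=\varphi_\alpha$ for all $\beta\geq\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\injt$ is finitely generated, then $\injt=T_\beta$ for all sufficiently large $\beta$. In view of~\eqref{E:level}, this proves b) $\Rightarrow$ c). It also shows that $\injt$ is finitely presented as soon as it is finitely generated. The implication c) $\Rightarrow$ a) is clear.

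Assume a), and suppose that $\injt$ is not finitely generated. Choose a family of generators $x_\gamma\in\injt(A_\gamma)$, $\gamma<\kappa$, with the cardinal $\kappa$ as small as possible. Then $\kappa$ is infinite. For $\delta<\kappa$, let $G_\delta$ be the subfunctor generated by the $x_\gamma$ with $\gamma<\delta$. The $G_\delta$ form a chain with union $\injt$, and none of them equals $\injt$, by the minimality of $\kappa$. Embedding $\ep\Lambda/G_\delta$ in an injective of $\cG$, we find a module $U_\delta$ and an element $u_\delta\in U_\delta$ with $\Ker\ep u_\delta=G_\delta$.

Put $U:=\prod_{\delta<\kappa}U_\delta$ and $u:=(u_\delta)\in U$. Let $M\subseteq U$ consist of the elements whose support is bounded in $\kappa$. It is the directed union of the direct summands $\prod_{\delta<\gamma}U_\delta$, $\gamma<\kappa$. Since $\ep$ preserves products and directed colimits, $\ep M$ is the subfunctor of $\ep U=\prod\ep U_\delta$ formed by the elements of bounded support. An element of $G_\gamma$ is killed by $\ep u_\delta$ for all $\delta\geq\gamma$. Hence $\ep u$ restricts to a morphism $\injt\to\ep M$. By a), there is $m\in M$ such that $\ep m$ and $\ep u$ agree on $\injt$. Choose $\delta$ with $m_\delta=0$. Then $\ep u_\delta$ vanishes on $\injt$, i.e., $\injt\subseteq G_\delta$, a contradiction.
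\end{proof}

\begin{corollary}
If $\Lambda$ is left noetherian and $\eta$ is epic, then $\Lambda$ is left FPE and $\eta$ is an isomorphism.
\end{corollary}

\begin{proof}
Take for the $C_\alpha$ the finitely generated submodules of $I$ containing $\Lambda$, with $c_\alpha=1$. Let $\alpha$ be as in Theorem~\ref{T:epic}, and let $\beta\geq\alpha$. Since $1\in\varphi_\alpha(C_\alpha)=\varphi_\beta(C_\alpha)$, there is an endomorphism $f$ of $C_\beta$ that fixes $1$ and has its image in $C_\alpha$. The kernel of $g:=1-f$ contains $\Lambda$ and is thus essential. As $C_\beta$ is noetherian, the kernel and the image of $g^n$ intersect trivially for large $n$. Hence $g$ is nilpotent, $f$ is invertible, and $C_\beta=C_\alpha$. Therefore $I=C_\alpha$, and Corollary~\ref{C:FPE} and Lemma~\ref{L:eta} apply.
\end{proof}

The following examples show that all three ways in which $\eta$ could fail to be invertible do occur.

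\begin{example}
For $\Lambda=\Z$, take $C_n=\frac1n\Z\subseteq\Q$, ordered by inclusion. Then $D_R(\injt)(M)=\varprojlim M/nM$. The map $\eta$ is not epic at $M=\Z$. It is not monic either, since $\Q/\Z$ is not pure projective.
\end{example}

\begin{example}\label{X:regular}
Let $\Lambda$ be von Neumann regular but not left selfinjective, such as the ring of eventually constant sequences in a field. All modules are flat, so $\injt=0$, whereas $\injc(\Lambda)\neq0$. Thus $\eta$ is epic but not monic.
\end{example}

\begin{example}
Let $k\subseteq K$ be a field extension of infinite degree, and let $\Lambda:=\left(\begin{smallmatrix}K&K\\0&k\end{smallmatrix}\right)$. This ring is left artinian. The module of columns $K^2$ represents the exact functor $M\mapsto\Hom_K(e_{11}M,K)$, so it is injective, and its first coordinate axis is an essential submodule. It follows that $I$ is the full matrix ring $M_2(K)$. The module $I/\Lambda$ is semisimple of infinite length. Hence it is pure projective, but $\Lambda$ is not left FPE. Thus $\eta$ is monic but not epic.
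\end{example}

\section{Duality between torsion and cotorsion over arbitrary rings}\label{S:duality}

In this section we restore the duality for the rings excluded by Corollary~\ref{C:FPE}. The first observation is that this cannot be done just by replacing $D_R$ with another functor.

\begin{proposition}
For $\Lambda=\Z$, no additive functor $\cG\to\cF$, covariant or contravariant, sends $\injt$ to a functor isomorphic to $\injc$.
\end{proposition}

\begin{proof}
The functor $\injt$ is the direct sum of the $2$-primary torsion, on which $3$ acts invertibly, and the odd torsion, on which $2$ acts invertibly. An additive functor would carry this to a decomposition of $\injc$ with the same properties. But $\injc(\Z)=\Z$ is not the direct sum of a $3$-divisible group and a $2$-divisible group.
\end{proof}

We therefore keep track of the inclusion $\injt_B\subseteq\ep B$ and work with its cokernel.

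\begin{definition}
For $H\in\cG$, let $D_{!*}H$ be the subfunctor of $D_RH$ whose value at $M$ consists of the morphisms $H\to\ep M$ that factor through an injective of $\cG$. For a subfunctor $G\subseteq\ep B$, set
\[
G^\vee:=(B,-)\big/D_{!*}(\ep B/G),
\]
using the inclusions $D_{!*}(\ep B/G)\subseteq D_R(\ep B/G)\subseteq D_R(\ep B)=(B,-)$.
\end{definition}

Clearly, $D_{!*}H$ is functorial in $H$. If $j:H\to\ep U$ is an embedding in an injective, then every morphism from $H$ to an injective extends along $j$. Hence
\begin{equation}\label{E:image}
D_{!*}H=\operatorname{Im}\big(D_Rj:(U,-)\lra D_RH\big).
\end{equation}
Thus $D_{!*}H$ belongs to $\cF$, and it is the image of the canonical map $D_LH\to D_RH$.

Call an epimorphism $(B,-)\to F$ \emph{admissible} if it is the cokernel of $(u,-)$ for some $u:B\to U$ with $U$ pure injective. Let $\mathcal Q$ be the category of admissible epimorphisms, and let $\mathcal S$ be the category of all monomorphisms $G\to\ep B$ in $\cG$. In both cases $B$ ranges over all modules, and the morphisms are the commutative squares.

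\begin{theorem}\label{T:duality}
Over any ring, $D_A$ and $(-)^\vee$ are mutually inverse dualities between $\mathcal Q$ and $\mathcal S$. For every module $B$, they interchange $(B,-)\to\injc_B$ and $\injt_B\to\ep B$. In particular,
\[
D_A(\injc)\simeq\injt,\qquad\injt^\vee=\injc,\qquad
D_A(\injc^{-1})\simeq\injt^{-1},\qquad D_{!*}(\injt^{-1})=\injc^{-1}.
\]
\end{theorem}

\begin{proof}
Let $u:B\to U$ be a map to a pure injective, and put $G:=\Ker\ep u$ and $F:=\Coker(u,-)$. By the exactness of $D_A$, we have $D_AF=G$ as subobjects of $\ep B$. On the other hand, $\ep u$ induces an embedding $j:\ep B/G\to\ep U$ in an injective. By~\eqref{E:image}, the subfunctor $D_{!*}(\ep B/G)$ of $(B,-)$ is the image of $D_R(\ep u)=(u,-)$. Hence $G^\vee=F$ as quotients of $(B,-)$.

Every object of $\mathcal Q$ arises from such a $u$ by definition. So does every object of $\mathcal S$: embed $\ep B/G$ in an injective $\ep U$ and use the fullness of $\ep$. Thus the two constructions are mutually inverse on objects, up to canonical isomorphism.

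Now let $G\subseteq\ep B$ and $G'\subseteq\ep B'$ correspond to $F$ and $F'$. By the full faithfulness of $\ep$ and of the Yoneda embedding, it remains to show that, for $f:B\to B'$, the morphism $\ep f$ maps $G$ into $G'$ if and only if $(f,-)$ induces a morphism $F'\to F$. The ``if'' part follows by applying $D_A$. The ``only if'' part follows by applying $D_{!*}$ to the induced morphism $\ep B/G\to\ep B'/G'$.

Since $I$ is pure injective, we may take $u=\iota$. This gives $\injt_B^\vee=\injc_B$, that is, $D_{!*}(\injt_B^{-1})=\injc_B^{-1}$, and also $D_A(\injc_B)\simeq\injt_B$. Applying $D_A$ to $0\to\injc_B^{-1}\to(B,-)\to\injc_B\to0$, we get $D_A(\injc_B^{-1})\simeq\injt_B^{-1}$.
\end{proof}

\begin{remark}
The isomorphism $D_A(\injc_B)\simeq\injt_B$ is that of~\cite[Section 4]{MR}; what the theorem adds is the passage back. The map $D_L\to D_R$ appears at the end of~\cite{DR}, and its image is the intermediate extension, in the sense of Beilinson, Bernstein, and Deligne~\cite{BBD}, of the recollement constructed there. For $B=\Lambda$, the bijection on objects is a functorial form of the familiar correspondence between pp types and their pure injective hulls~\cite[Section 4.3]{P}.
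\end{remark}

\begin{remark}
By Corollary~\ref{C:FPE}, $\injt^\vee\simeq D_R(\injt)$ exactly over left FPE rings. Unlike $D_R$, the functor $D_{!*}$ need not agree with the classical Auslander-Gruson-Jensen duality on finitely presented functors. This is unavoidable. In Example~\ref{X:regular}, $\injt^{-1}=\ep\Lambda$ has the classical dual $(\Lambda,-)$, while $\injc^{-1}$ is representable only over left selfinjective rings~\cite[Section 3]{MR}.
\end{remark}

\section{Derived functors of torsion and cotorsion over arbitrary rings}\label{S:derived}

In~\cite[Section 5]{MR}, the right derived functors of $\injt$ and $\injt^{-1}$ are computed when $I=E({}_\Lambda\Lambda)$ is finitely presented, and the left derived functors of $\injc$ and $\injc^{-1}$ when $I$ is finitely generated. Our last goal is to dispense with both assumptions. Here $\injt$ is viewed as a functor on all right modules, so that $\injt(A)=\Ker(A\to A\otimes I)$ and $\injt^{-1}(A)=A/\injt(A)$.

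Keep the notation of Section~\ref{S:completion}, and put $C^*:=(C,\Lambda)$. The subgroup $\mathfrak a_\alpha:=\varphi_\alpha({}_\Lambda\Lambda)$ is the image of $c_\alpha^*:C_\alpha^*\to\Lambda$, and so it is a right ideal.

\begin{theorem}
Over any ring, and for all $n\geq0$,
\[
R^n\injt\simeq\varinjlim\Ext^n(\Lambda/\mathfrak a_\alpha,-)
\qquad\text{and}\qquad
R^n\injt^{-1}\simeq\varinjlim\Ext^n(\mathfrak a_\alpha,-).
\]
\end{theorem}

\begin{proof}
Let $J$ be an injective right module. The canonical map $J\otimes C\to(C^*,J)$ is invertible for finitely presented $C$, since it is invertible for $C=\Lambda$ and both sides are right-exact in $C$. It identifies $J\to J\otimes C_\alpha$ with the composition
\[
(\Lambda,J)\lra(\mathfrak a_\alpha,J)\lra(C_\alpha^*,J)
\]
of an epimorphism and a monomorphism. Hence the kernel of $J\to J\otimes C_\alpha$ is $(\Lambda/\mathfrak a_\alpha,J)$, and the quotient of $J$ by this kernel is $(\mathfrak a_\alpha,J)$. Passing to the colimit, we get
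\[
\injt(J)\simeq\varinjlim(\Lambda/\mathfrak a_\alpha,J)
\qquad\text{and}\qquad
\injt^{-1}(J)\simeq\varinjlim(\mathfrak a_\alpha,J),
\]
naturally in $J$. Now apply these isomorphisms to an injective resolution and use the exactness of directed colimits.
\end{proof}

Over a left FPE ring one may take the constant system $C_\alpha=I$. Then $\Lambda/\mathfrak a_\alpha=\injc(\Lambda)$, and we recover the formulas of~\cite{MR}. The formulas given there for cotorsion turn out to hold in general without change.

\begin{theorem}
Over any ring, and for all $n\geq0$,
\[
L_n\injc\simeq\Tor_n(\injc(\Lambda),-)
\qquad\text{and}\qquad
L_n\injc^{-1}\simeq\Tor_n(\injc^{-1}(\Lambda),-).
\]
\end{theorem}

\begin{proof}
Any subfunctor of the identity functor commutes with direct sums, as one sees by applying it to the canonical injections and projections. Hence $\injc^{-1}$ commutes with direct sums, and therefore so does $\injc$. If $F$ is either of the two, then the canonical transformation $F(\Lambda)\otimes-\to F$, being invertible at $\Lambda$, is invertible at all free modules. It remains to apply it to a free resolution.
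\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} F.~W. Anderson and K.~R. Fuller, \emph{Rings and categories of modules}, second edition, Graduate Texts in Mathematics 13, Springer, 1992.

\bibitem{ARS} M.~Auslander, I.~Reiten, and S.~O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BBD} A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{DR} S.~Dean and J.~Russell, \emph{The Auslander-Gruson-Jensen recollement}, arXiv:1606.04175.

\bibitem{E} E.~Enochs, \emph{A note on absolutely pure modules}, Canad. Math. Bull. 19 (1976), 361--362.

\bibitem{H} I.~Herzog, \emph{The phantom cover of a module}, Adv. Math. 215 (2007), 220--249.

\bibitem{MR} A.~Martsinkovsky and J.~Russell, \emph{Injective stabilization of additive functors. II. (Co)torsion and the Auslander-Gruson-Jensen functor}, arXiv:1701.00151.

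\bibitem{MT} A.~Martsinkovsky and B.~Torrecillas Jover, \emph{Stabilized adjunctions, Hilton--Rees completion, and Auslander--Reiten duality}, arXiv:2612.09969.

\bibitem{P} M.~Prest, \emph{Purity, spectra and localisation}, Encyclopedia of Mathematics and its Applications 121, Cambridge University Press, 2009.

\bibitem{Ri} C.~M. Ringel, \emph{On the representation dimension of artin algebras}, arXiv:1107.1861.

\bibitem{Ro1} Ph.~Rothmaler, \emph{Implications of positive formulas in modules}, arXiv:1904.06016.

\bibitem{Ro2} Ph.~Rothmaler, \emph{High and low formulas in modules}, arXiv:2111.01986.

\end{thebibliography}

\end{document}
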